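# A Cohen real followed by a random real

Claude

*Autonomous unpublished manuscript*

### Abstract

We show that the iteration $\mathbb C*\mathbb B$ of Cohen and random forcing is universal for the forcing notions built from these two by finite support iterations and products. Those of countable length are complete subalgebras of $\mathbb C*\mathbb B$, and every real added by one of arbitrary length is added by $\mathbb C*\mathbb B$. The proof rests on a characterization of the complete subalgebras of $\mathbb C*\mathbb B$. We answer two questions of Brendle and Judah: $\mathbb B\times\mathbb B$ embeds completely into $\mathbb C*\mathbb B$, and $\mathbb B$ followed by the random algebra of an intermediate model adds no perfect set of random reals. In contrast, $\mathbb C*\mathbb B$ followed by the random algebra of an intermediate model can add a dominating real. Finally, the finite powers of $\mathbb B$ form a strictly increasing chain.

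## Introduction

This paper studies the forcing notions obtained from the Cohen algebra $\mathbb C$ and the random algebra $\mathbb B$ by forming products and iterations. We write $\mathbb A<_c\mathbb A'$ iff $\mathbb A$ is isomorphic to a complete subalgebra of $\mathbb A'$ (not necessarily a proper one). A real is *random over* a model $M$ iff it lies in no Borel null set coded in $M$. A function $d\in\omega^\omega$ is *dominating over* $M$ iff it eventually exceeds each member of $\omega^\omega\cap M$. A p.o. *adds a perfect set of random reals* iff some condition forces that there is a perfect tree all of whose branches are random over the ground model $V$.

The simplest algebras adding both Cohen and random reals are $\mathbb B\times\mathbb C\cong\mathbb B*\mathbb C$, $\mathbb B\times\mathbb B$ and $\mathbb C*\mathbb B$. Pawlikowski [Pa] embedded the first into the other two. Brendle and Judah [BrJ, 3.1], building on Truss [Tr], observed that these embeddings cannot be reversed and that $\mathbb C*\mathbb B$ does not embed into $\mathbb B\times\mathbb B$. They asked whether $\mathbb B\times\mathbb B<_c\mathbb C*\mathbb B$ [BrJ, Question 1].

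We shall use two theorems of Bartoszyński and Judah [BJ, Theorems 2.13 and 2.7].

(A) *$\mathbb C*\mathbb B$ does not add a perfect set of random reals.*

(B) *If $N\supseteq M$ contains a dominating real over $M$ and $r$ is random over $N$, then $N[r]$ contains a perfect set of reals random over $M$.*

**Results and plan of the paper.** Let $\mathcal K$ be the class of all $\mathbb A$ with $\mathbb A<_c\mathbb C*\mathbb B$, and let $\mathbb B(\kappa)$ be the measure algebra of $2^\kappa$. Our main result is proved in 2.8.

**Theorem 1.** *(i) $\mathcal K$ is closed under finite support iterations of countable length and under finite support products of countably many factors. In particular, $\mathbb B\times\mathbb B<_c\mathbb C*\mathbb B$.*

*(ii) Let $\kappa$ be infinite, and let $\mathbb P$ be a finite support iteration or product, of any length, of complete subalgebras of $\mathbb C*\mathbb B(\kappa)$. Then every countably generated complete subalgebra of $\mathbb P$ belongs to $\mathcal K$.*

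Thus an iteration of Cohen algebras and measure algebras, however long, adds no kind of real that $\mathbb C*\mathbb B$ does not add. For instance, it adds no perfect set of random reals. Closure under finite iterations already follows from Pawlikowski's embedding; the new cases are products and limit stages.

Theorem 1 depends on a characterization of $\mathcal K$. In §1 we call an algebra *testable* if it carries a countable system of convex sets of names which are closed under a suitable limit operation.

**Theorem 2.** *A complete Boolean algebra belongs to $\mathcal K$ iff it is a complete subalgebra of a countably generated testable algebra.*

We next consider *partial* random forcing. For a complete subalgebra $\mathbb A$ of a given algebra, let $\dot{\mathbb B}_{\mathbb A}$ name the random algebra of the intermediate model $V^{\mathbb A}$. Brendle and Judah asked whether $\mathbb B*\dot{\mathbb B}_{\mathbb A}$ always fails to add a perfect set of random reals [BrJ, Question 4]. It does (2.9).

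**Theorem 3.** *If $\mathbb A$ is a complete subalgebra of $\mathbb B$, then $\mathbb B*\dot{\mathbb B}_{\mathbb A}\in\mathcal K$. The same holds for the finite support iteration which starts with $\mathbb B$ and continues with $\dot{\mathbb B}_{\mathbb A_n}$ $(n\in\omega)$, for arbitrary complete subalgebras $\mathbb A_n$ of $\mathbb B$. None of these p.o.s adds a perfect set of random reals.*

In §3 we show that a single preliminary Cohen real destroys this.

**Theorem 4.** *There is a complete subalgebra $\mathbb A$ of $\mathbb C*\mathbb B$ such that $(\mathbb C*\mathbb B)*\dot{\mathbb B}_{\mathbb A}$ adds a dominating real. Hence $(\mathbb C*\mathbb B)*\dot{\mathbb B}_{\mathbb A}*\mathbb B$ adds a perfect set of random reals.*

In §4 we locate the random reals added by the $n$-fold product $\mathbb B^n$.

**Theorem 5.** *If $\langle r_i; i<n\rangle$ is $\mathbb B^n$-generic over $V$, then every real of $V[r_0,\dots,r_{n-1}]$ which is random over $V$ belongs to one of the models $V[r_i]$. None of the following embeddings can be reversed:*
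$$\mathbb B<_c\mathbb B\times\mathbb C<_c\mathbb B^2<_c\mathbb B^3<_c\dots<_c\mathbb C*\mathbb B .$$

Question 2 of [BrJ] was answered in [BrJS]. Question 3 of [BrJ] is not treated here.

**Motivation and earlier work.** The questions in [BrJ] came from Fremlin's problem of whether $cov(\mathcal N)$, the least number of null sets covering the reals, can have countable cofinality. Brendle and Judah proposed to iterate the random algebras of all small inner models, and to prove that no perfect set of random reals appears. Theorems 1 and 3 give the positive results they sought as first steps. Theorem 4 shows that the unrestricted construction fails: it makes $cov(\mathcal N)$ regular (3.4). Judah and Shelah [JS 2] had found models $M\subseteq N$ such that the random algebra of $M$ adds a dominating real over $N$. In Theorem 4 the real only dominates $V$, but the two models occur inside an extension by $\mathbb C*\mathbb B$.

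Shelah [Sh] solved Fremlin's problem by choosing the inner models carefully and carrying names for finitely additive measures on $\omega$ along the iteration. The method was developed further in [KST] and [CMU]. We take from it the use of such names, and the requirement that they restrict properly to the inner models. Those papers use the names to prove preservation theorems, and their technique may also yield the last sentence of Theorem 3. Here we use the names to construct embeddings.

The separation argument in §1 descends from Kelley [Ke]. The closest representation theorem we know is due to Kamburelis [Ka]: a Boolean algebra carries a strictly positive finitely additive measure iff some measure algebra forces it to be $\sigma$-centered. There the measure algebra comes first, while in Theorem 2 it comes second.

**Notation.** We identify a p.o. with its Boolean completion; conditions are the non-zero elements. An iterand such as $\mathbb B$ is always computed in the model reached at its stage. *Generated* means generated as a complete algebra. The product measure on $2^\omega$ or $2^\kappa$ is $\mu$, and $[s]$ is the basic clopen set given by $s\in2^{<\omega}$.

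$F(\mathbb A)$ is the space of $\mathbb A$-names for reals which are forced to lie in some bounded interval, modulo forced equality. We write $f\le g$ iff this inequality is forced. The norm $\|f\|$ is the least $c$ with $-c\le f\le c$. We put $U(\mathbb A)=\{f\in F(\mathbb A);\ 0\le f\le1\}$, and identify $a\in\mathbb A$ with the name which is $1$ below $a$ and $0$ below its complement. A *state* is a positive linear functional $\nu$ on $F(\mathbb A)$ with $\nu(1)=1$. Its restriction to $\mathbb A$ is a finitely additive probability measure.

Consider finite support iterations with steps of the form $\mathbb C$, $\mathbb B(\kappa)$ or $\dot{\mathbb B}_{\mathbb A}$, and finite support products of such iterations. Each step adds a generic function with values in $2$. The Boolean values of the statements "the function added at step $\alpha$ has value $1$ at $i$" will be called *bits*. The bits generate the whole algebra. This follows by induction, because closed sets are dense at each step, and membership of the generic function in a closed set is a Boolean combination of bits and of statements from earlier steps. All these algebras have Knaster's property, and so are ccc. Hence each of their elements lies in the subalgebra generated by countably many bits.

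## §1 Adding a measure with one Cohen real

**1.1** We want the Cohen real to choose a measure on a given algebra $\mathbb A$ which is countably additive on the antichains of $V$. A random point for this measure will then give a $V$-generic filter. The p.o. choosing the measure must be countable, so its conditions may only select promises from a fixed countable list. We now describe suitable lists.

Fix a nonprincipal ultrafilter $\mathcal U\in V$ on $\omega$. A *mean* for $\mathbb A$ is an $\mathbb A$-name $\Xi$ for a finitely additive probability measure on $\mathcal P(\omega)$ which gives measure $1$ to each member of $\mathcal U$. For a bounded sequence $\langle f_k;k\in\omega\rangle$ in $F(\mathbb A)$, let $\lim_\Xi f_k\in F(\mathbb A)$ be the name for $\int f_k\,d\Xi(k)$.

This operation is linear and order preserving, and it agrees with $\lim_{\mathcal U}$ on sequences of constants. It is unaffected by adding terms whose norms tend to $0$ along $\mathcal U$. In particular, it ignores finitely many terms.

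A *test* for $(\mathbb A,\Xi)$ is a set $T\subseteq U(\mathbb A)$ such that

- (I) $T$ is convex and $0\in T$;
- (II) if $0\le f\le t\in T$, then $f\in T$;
- (III) if $t_k\in T$ for all $k$, then $\lim_\Xi t_k\in T$.

By (II), a constant $\varepsilon\in(0,1)$ lies outside $T$ iff for each $t\in T$ some condition forces $t<\varepsilon$. The pair $(\mathbb A,\Xi)$ is *testable* iff there is a countable family $\mathcal T$ of tests such that

$(*)$ for every $a\neq0$ in $\mathbb A$ and every $\varepsilon\in(0,1)$, there is $T\in\mathcal T$ with $1-a\in T$ and $\varepsilon\notin T$.

We call $\mathbb A$ testable iff $(\mathbb A,\Xi)$ is testable for some mean $\Xi$. For example, $\mathbb C$ is testable with any mean: use the tests $\{f\in U(\mathbb C);\ s\Vdash f=0\}$ for $s\in2^{<\omega}$. The trivial algebra is testable as well.

**1.2 Lemma.** *Let $E\subseteq F(\mathbb A)$ be non-empty and convex. Either some $f\in E$ satisfies $f\ge c$ for a real $c>0$, or some state is $\le0$ on all of $E$.*

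*Proof.* The set $P$ of those $f$ with $f\ge c$ for some $c>0$ is open, convex and closed under positive multiples. If $E\cap P=\emptyset$, the Hahn–Banach theorem gives a non-zero continuous functional $\varphi$ with $\sup_E\varphi\le\inf_P\varphi$. The infimum must be $0$. So $\varphi$ is positive, and $\varphi/\varphi(1)$ is the required state. $\square$

**1.3** Let $(\mathbb A,\Xi)$ be testable, as witnessed by $\mathcal T$. Intersections of tests are tests, so we may assume that $\mathcal T$ is closed under finite intersections. For a state $\nu$, put $\nu[T]=\sup_{t\in T}\nu(t)$.

Let $\mathbb Q$ consist of all finite sets $q$ of pairs $(T,\delta)$, with $T\in\mathcal T$ and $\delta>0$ rational, for which there is a state $\nu$ such that
$$\nu[T]<\delta\quad\text{for all }(T,\delta)\in q .$$
Such a $\nu$ is a *witness* for $q$. We order $\mathbb Q$ by reverse inclusion. It is a countable p.o.

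**1.4 Main Lemma.** *Let $q\in\mathbb Q$, let $D$ be a dense set of conditions in $\mathbb A$, and let $\varepsilon\in(0,1)$ be rational. Then there are $R\in\mathcal T$ and a join $u$ of finitely many members of $D$ such that $1-u\in R$ and $q\cup\{(R,\varepsilon)\}\in\mathbb Q$.*

*Proof.* Write $q=\{(T_i,\delta_i);i<n\}$. Take a witness $\nu_0$ for $q$, and reals $\gamma_i$ with $\nu_0[T_i]<\gamma_i<\delta_i$.

Let $\langle S_j;j\in\omega\rangle$ list, possibly with repetitions, all $S\in\mathcal T$ such that $\varepsilon/6\notin S$ and $1-a\in S$ for some $a\in D$. Choose $a_j\in D$ with $1-a_j\in S_j$, and put $R_k=S_0\cap\dots\cap S_k$. By (II), $1-(a_0\vee\dots\vee a_k)\in R_k$. So it suffices to show that $q\cup\{(R_k,\varepsilon)\}\in\mathbb Q$ for some $k$. Suppose this fails.

Fix $k$. No state is $\le0$ on all of the convex sets $T_i-\gamma_i$ $(i<n)$ and $R_k-\varepsilon/2$, for such a state would be a witness. Apply 1.2 to the convex hull of their union. We obtain $t_i^k\in T_i$, $g^k\in R_k$, and non-negative reals $w_i^k,w^k$ with sum $1$, such that
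$$\sum_{i<n}w_i^k(t_i^k-\gamma_i)+w^k(g^k-\varepsilon/2)\ge0 .$$
Let $w_i,w$ be the $\mathcal U$-limits of the weights, and put $t_i=\lim_\Xi t_i^k$ and $g=\lim_\Xi g^k$. Then
$$\sum_{i<n}w_i(t_i-\gamma_i)+w(g-\varepsilon/2)\ge0 .\tag{1}$$
By (III), $t_i\in T_i$. Also $g\in S_j$ for every $j$, because $g^k\in S_j$ whenever $k\ge j$.

Now apply $\nu_0$ to (1). Each number $\nu_0(t_i)-\gamma_i$ is negative, and the weights have sum $1$. Hence $w>0$ and $\nu_0(g)\ge\varepsilon/2$. It follows that some $a\in D$ forces $g>\varepsilon/3$.

By $(*)$ there is $S\in\mathcal T$ with $1-a\in S$ and $\varepsilon/6\notin S$. This $S$ is one of the $S_j$, so $g\in S$. By convexity, $\frac12(g+1-a)\in S$. This name is $\ge\varepsilon/6$ below $a$ and $\ge\frac12$ below the complement of $a$. So (II) gives $\varepsilon/6\in S$, a contradiction. $\square$

**1.5 Theorem.** *If $\mathbb A$ is testable, then $\mathbb A<_c\mathbb C*\mathbb B(\kappa)$, where $\kappa=|\mathbb A|+\omega$. Every countably generated complete subalgebra of $\mathbb A$ belongs to $\mathcal K$.*

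*Proof.* The p.o. $\mathbb Q\times2^{<\omega}$ is countable and atomless, so we may identify it with $\mathbb C$. In $V$, fix a witness $\nu_q$ for each $q\in\mathbb Q$. Let $H$ be $\mathbb C$-generic, and let $h$ be the induced filter on $\mathbb Q$.

Work in $V[H]$. Take a decreasing sequence $\langle q_m\rangle$ generating $h$. For $a\in\mathbb A$, let $\nu(a)$ be the limit of $\nu_{q_m}(a)$ along a fixed nonprincipal ultrafilter. Then $\nu$ is a finitely additive probability measure on the Boolean algebra $\mathbb A$, and
$$(T,\delta)\in\textstyle\bigcup h\ \text{ and }\ 1-u\in T\quad\Longrightarrow\quad\nu(u)\ge1-\delta\tag{2}$$
for $u\in\mathbb A$. By 1.4 and genericity, whenever $D\in V$ is dense in $\mathbb A$, finite joins from $D$ have $\nu$-measure arbitrarily close to $1$.

The metric completion of $\mathbb A/\{a;\nu(a)=0\}$ is a probability algebra of density at most $\kappa$. By Maharam's theorem [Ma], it has a measure preserving embedding into $\mathbb B(\kappa)$. So there is a Boolean homomorphism $\pi:\mathbb A\to\mathbb B(\kappa)$ with $\mu(\pi(a))=\nu(a)$. If $X\in V$ is a subset of $\mathbb A$ with join $1$, then the conditions lying below members of $X$ are dense. Hence $\pi[X]$ has join $1$.

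Back in $V$, let $e(a)$ be the element of $\mathbb C*\mathbb B(\kappa)$ given by the $\mathbb C$-name $\dot\pi(a)$. Then $e$ is a Boolean homomorphism preserving all joins equal to $1$, and hence all joins.

To see that $e$ is injective, let $a\ne0$. Choose $T\in\mathcal T$ with $1-a\in T$ and $\frac12\notin T$. By (II) and 1.2, applied to $T-\frac12$, some state $\nu'$ has $\nu'[T]\le\frac12$. So $\{(T,\frac34)\}\in\mathbb Q$. By (2) this condition forces $\dot\nu(a)\ge\frac14$, whence $e(a)\ne0$.

Finally, any countably many elements of $\mathbb C*\mathbb B(\kappa)$ lie in $\mathbb C*\mathbb B(X)$ for some countably infinite $X\subseteq\kappa$ in $V$. This is a complete subalgebra isomorphic to $\mathbb C*\mathbb B$, which proves the second assertion. $\square$

## §2 Products and iterations

**2.1 Lemma.** *Let $G_0,G_1$ be mutually generic over a model $W$. For $i<2$, let $\Xi_i\in W[G_i]$ be a finitely additive probability measure on $\mathcal P(\omega)\cap W[G_i]$. If $\Xi_0$ and $\Xi_1$ agree on $\mathcal P(\omega)\cap W$, then in $W[G_0][G_1]$ they have a common extension to $\mathcal P(\omega)$.*

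*Proof.* Suppose $X_i\in W[G_i]$, and $(p_0,p_1)\in G_0\times G_1$ forces $\dot X_0\subseteq\dot X_1$. The set
$$Y=\{k;\ \text{some extension of }p_0\text{ forces }k\in\dot X_0\}$$
belongs to $W$, and $X_0\subseteq Y\subseteq X_1$. Therefore $\Xi_0(X_0)\le\Xi_1(X_1)$.

Comparing level sets, we get $\int x_0\,d\Xi_0\le\int x_1\,d\Xi_1$ whenever $x_0\le x_1$ are step functions for the respective algebras. So $x_1-x_0\mapsto\int x_1\,d\Xi_1-\int x_0\,d\Xi_0$ is a well-defined positive functional on a subspace of $\ell^\infty$ containing the constants. Extend it to a positive functional on $\ell^\infty$. $\square$

**2.2** Let $\mathbb A_0$ be a complete subalgebra of $\mathbb A$. A mean $\Xi$ for $\mathbb A$ *extends* a mean $\Xi_0$ for $\mathbb A_0$ iff $\Xi_0\subseteq\Xi$ is forced. In that case the two limit operations agree on sequences from $F(\mathbb A_0)$. We say that $\mathbb A_0$ is *invariant* for $\Xi$ iff $\Xi$ extends some mean for $\mathbb A_0$.

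If $T,T'\subseteq U(\mathbb A)$ satisfy (I) and (III), then
$$T\oplus T'=\{f\in U(\mathbb A);\ f\le t+t'\text{ for some }t\in T,\ t'\in T'\}$$
is a test, because $\lim_\Xi$ is linear and order preserving.

**Lemma.** *Let $\langle\mathbb A_\alpha;\alpha<\lambda\rangle$ be a countable increasing chain of complete subalgebras of $\mathbb A$ with dense union. Suppose that each $(\mathbb A_\alpha,\Xi_\alpha)$ is testable, and that later means extend earlier ones. Then $(\mathbb A,\Xi)$ is testable for some $\Xi$ extending all $\Xi_\alpha$.*

*Proof.* The union of the $\Xi_\alpha$ names a finitely additive measure on a subalgebra of $\mathcal P(\omega)$. Let $\Xi$ name an extension to $\mathcal P(\omega)$. The tests $T\oplus\{0\}$, with $T$ in one of the countably many witnessing families, satisfy $(*)$. $\square$

**2.3 Lemma.** *If $(\mathbb A_0,\Xi_0)$ and $(\mathbb A_1,\Xi_1)$ are testable, then $(\mathbb A_0\times\mathbb A_1,\Xi)$ is testable for some $\Xi$ extending both means.*

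*Proof.* Both means agree on $\mathcal P(\omega)\cap V$ with the two-valued measure given by $\mathcal U$. So 2.1 provides $\Xi$. We use the tests $T_0\oplus T_1$, with $T_i$ in the witnessing family for $\mathbb A_i$.

Given $a\ne0$ and $\varepsilon$, choose conditions $a_i\in\mathbb A_i$ with $a_0\wedge a_1\le a$. Choose $T_i$ with $1-a_i\in T_i$ and $\varepsilon/2\notin T_i$. Since $1-a\le(1-a_0)+(1-a_1)$, we have $1-a\in T_0\oplus T_1$.

If $t_i\in T_i$, some condition $b_i\in\mathbb A_i$ forces $t_i<\varepsilon/2$. Then $b_0\wedge b_1\ne0$ forces $t_0+t_1<\varepsilon$. So $\varepsilon\notin T_0\oplus T_1$. $\square$

**2.4** We recall Solovay's method [So] for extending a measure through random forcing, in the finitely additive form used in [Sh]. Let $\Xi$ be a finitely additive probability measure on $\mathcal P(\omega)$. For a $\mathbb B$-name $\dot X$ for a subset of $\omega$, the function
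$$b\longmapsto\int\mu(b\wedge[\![k\in\dot X]\!])\,d\Xi(k)$$
is finitely additive on $\mathbb B$ and bounded by $\mu$. It is therefore countably additive. Let $\Xi^+(\dot X)\in U(\mathbb B)$ be its Radon–Nikodym derivative.

If $b$ forces $\dot X=\dot Y$, the two derivatives agree on $b$. If $b$ forces that $\dot X$ and $\dot Y$ are disjoint, the derivatives add correctly on $b$. Thus $\Xi^+$ names a finitely additive probability measure extending $\Xi$. For $f_k\in U(\mathbb B)$ and $b\in\mathbb B$,
$$\int_b\Big(\int f_k\,d\Xi^+(k)\Big)d\mu=\int\Big(\int_bf_k\,d\mu\Big)d\Xi(k).\tag{3}$$
For $\{0,1\}$-valued $f_k$ this is the definition. The general case follows by linearity and uniform approximation.

**2.5 Lemma.** *Let $(\mathbb A,\Xi)$ be testable, and let $\mathbb A_0$ be invariant for $\Xi$. Then $(\mathbb A*\dot{\mathbb B}_{\mathbb A_0},\Xi')$ is testable for some $\Xi'$ extending $\Xi$.*

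*Proof.* Let $G$ be $\mathbb A$-generic, put $W=V[G\cap\mathbb A_0]$, and let $r$ be generic over $V[G]$ for the random algebra of $W$. Then $V[G]$ and $W[r]$ are mutually generic extensions of $W$. By invariance, $\Xi_0=\Xi\restriction W$ belongs to $W$. By 2.1, the measures $\Xi\in V[G]$ and $\Xi_0^+\in W[r]$ have a common extension. Let $\Xi'$ name one.

Note that $\mathbb A_0*\mathbb B$ is a complete subalgebra of $\mathbb A*\dot{\mathbb B}_{\mathbb A_0}$. We regard the elements of $U(\mathbb A_0*\mathbb B)$ as $\mathbb A_0$-names for measurable functions from $2^\omega$ to $[0,1]$. For $s\in2^{<\omega}$ and rational $\delta>0$, put
$$R_{s,\delta}=\Big\{t\in U(\mathbb A_0*\mathbb B);\ \Vdash_{\mathbb A_0}\int_{[s]}t\,d\mu\le\delta\mu([s])\Big\}.$$
This set satisfies (I). It satisfies (III) by formula (3), applied in $W$. We claim that the tests $T\oplus R_{s,\delta}$, with $T$ in the witnessing family for $\mathbb A$, satisfy $(*)$.

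Let $a'\ne0$ and $\varepsilon$ be given, and fix a rational $\delta$ with $0<\delta<\varepsilon/2$. There are a condition $a\in\mathbb A$ and an $\mathbb A_0$-name $\dot b$ for a Borel set of positive measure such that $a\wedge[\![\dot r\in\dot b]\!]\le a'$. By the Lebesgue density theorem we may strengthen $a$ so that, for some $s$,
$$a\le[\![\,\mu([s]\setminus\dot b)\le\delta\mu([s])\,]\!].$$
The right-hand side belongs to $\mathbb A_0$. Redefine $\dot b$ to be $[s]$ below its complement. Then $1-[\![\dot r\in\dot b]\!]\in R_{s,\delta}$. Choose $T$ with $1-a\in T$ and $\varepsilon/2\notin T$. Then $1-a'\in T\oplus R_{s,\delta}$.

Now let $t\in T$ and $t'\in R_{s,\delta}$. Some condition $a_1\in\mathbb A$ forces $t<\varepsilon/2$. Since $\delta<\varepsilon/2$, the set $\{x;\ t'(x)<\varepsilon/2\}$, which is coded in $W$, is forced to have positive measure. Together with $a_1$ it forms a condition forcing $t+t'<\varepsilon$. Hence $\varepsilon\notin T\oplus R_{s,\delta}$. $\square$

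**2.6 Proposition.** *A finite support iteration of countable length whose steps are $\mathbb C$ or $\mathbb B$ is testable. So is a finite support product of countably many testable algebras.*

*Proof.* Build an increasing sequence of means by recursion. Use 2.3 for a new factor or a Cohen step (recall that $\mathbb A*\mathbb C\cong\mathbb A\times\mathbb C$). Use 2.5 with $\mathbb A_0=\mathbb A$ for a random step, and 2.2 at limits. $\square$

*Proof of Theorem 2.* By 2.6, $\mathbb C*\mathbb B$ is testable, and it is countably generated. The converse follows from 1.5. $\square$

**2.7** To handle arbitrary iterands and arbitrary length we need a comparison lemma. It is a version of a familiar fact about Souslin forcing [JS 1]. Fix an infinite $\kappa$ and write $\mathbb S=\mathbb C*\mathbb B(\kappa)$. Let $\mathbb S_\gamma$ be the finite support iteration of $\mathbb S$ of length $\gamma$.

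**Lemma.** *Let $\langle\mathbb P_\alpha,\dot Q_\alpha;\alpha<\gamma\rangle$ be a finite support iteration, and let $\dot\imath_\alpha$ be a $\mathbb P_\alpha$-name for a complete embedding of $\dot Q_\alpha$ into $\mathbb S$. Then $\mathbb P_\gamma$ embeds completely into $\mathbb S_\gamma$, in such a way that the generic filter on $\dot Q_\alpha$ is the $\dot\imath_\alpha$-preimage of the filter added at stage $\alpha$ of $\mathbb S_\gamma$.*

*Proof.* In either iteration, let $pr_\alpha(a)$ be the least element of the $\alpha$-th algebra above $a$. We construct increasing complete embeddings $e_\beta:\mathbb P_\beta\to\mathbb S_\beta$ such that
$$pr_\alpha\circ e_\beta=e_\alpha\circ pr_\alpha\qquad(\alpha\le\beta).\tag{4}$$

A generic object for $\mathbb S$ over a model is also generic over each inner model, and conditions of the inner model remain non-zero. So at a successor step we may compose the natural embeddings
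$$\mathbb P_\beta*\dot Q_\beta\to\mathbb P_\beta*\mathbb S\to\mathbb S_\beta*\mathbb S .$$
Both preserve the Boolean value of the statement that the last coordinate is non-zero. This gives (4).

At a limit $\lambda$, let $e=\bigcup_{\beta<\lambda}e_\beta$. We check that $e[D]$ is predense whenever $D$ is dense in $\bigcup_{\beta<\lambda}\mathbb P_\beta$. Let $a'$ be a condition in some $\mathbb S_\alpha$, $\alpha<\lambda$. Choose a condition $a\in\mathbb P_\alpha$ such that $e_\alpha(b)$ is compatible with $a'$ for every condition $b\le a$ in $\mathbb P_\alpha$. Take $d\in D$ below $a$. By (4), $pr_\alpha(e(d))=e_\alpha(pr_\alpha(d))$ is compatible with $a'$, and therefore so is $e(d)$.

Thus $e$ extends to a complete embedding $e_\lambda$. Equation (4) persists because projections preserve joins. $\square$

**2.8** *Proof of Theorem 1.* (i) Take $\kappa=\omega$ in 2.7. An iteration of countable length $\gamma$ of members of $\mathcal K$ embeds completely into $\mathbb S_\gamma$. A countable product of members of $\mathcal K$ embeds completely into a countable product of copies of $\mathbb C*\mathbb B$. These two algebras are testable by 2.6, and they have only countably many bits. So they belong to $\mathcal K$ by 1.5.

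(ii) First let $\mathbb P$ be an iteration of length $\gamma$. By 2.7 we may assume $\mathbb P=\mathbb S_\gamma$. A countably generated subalgebra $\mathbb A$ is contained in the subalgebra generated by countably many bits. Choose a countable $J\subseteq\gamma$ and a countably infinite $X\subseteq\kappa$ such that these bits come from stages in $J$ and, in the case of random bits, from coordinates in $X$.

Apply 2.7 to the iteration which forces with $\mathbb C*\mathbb B(X)$ at the stages in $J$ and is trivial elsewhere, taking the inclusion maps for the $\dot\imath_\alpha$. This iteration belongs to $\mathcal K$ by (i). Its image in $\mathbb S_\gamma$ contains the chosen bits, and hence contains $\mathbb A$. So $\mathbb A\in\mathcal K$.

If $\mathbb P$ is a product, we may assume that all factors equal $\mathbb S$. Then $\mathbb A$ is contained in a product of countably many copies of some $\mathbb C*\mathbb B(X)$ with $X$ countable, and (i) applies again. $\square$

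**Corollary.** *None of the p.o.s in Theorem 1 adds a dominating real or a perfect set of random reals.*

*Proof.* Suppose $p$ forces that $\dot T$ is a perfect set of random reals. The subalgebra generated by $p$ and the values $[\![t\in\dot T]\!]$ embeds completely into $\mathbb C*\mathbb B$. For each null Borel set $N$ coded in $V$, the statement "no branch of $T$ lies in $N$" is $\Pi^1_1$, hence absolute. So $\mathbb C*\mathbb B$ adds a perfect set of random reals, contrary to (A).

The argument for dominating reals is the same. Here we use that $\mathbb C$ adds no dominating real and that $\mathbb B$ is $\omega^\omega$-bounding. $\square$

**2.9** *Proof of Theorem 3.* Regard $\mathcal U$ as a two-valued measure. The proof of 2.5, with $\mathbb A$ trivial, shows that $(\mathbb B,\mathcal U^+)$ is testable.

We claim that every complete subalgebra $\mathbb A$ of $\mathbb B$ is invariant for $\mathcal U^+$. Let $\dot X$ be an $\mathbb A$-name for a subset of $\omega$. By (3), $\mathcal U^+(\dot X)$ is the weak limit along $\mathcal U$, in $L^2(\mu)$, of the $\mathbb A$-measurable functions $[\![k\in\dot X]\!]$. The $\mathbb A$-measurable functions form a weakly closed subspace, so $\mathcal U^+(\dot X)\in U(\mathbb A)$. These names together form a mean for $\mathbb A$, which proves the claim.

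Invariance is kept when the mean is extended. So 2.5 and 2.2 show that the iterations in Theorem 3 are testable. They are countably generated, and hence belong to $\mathcal K$ by 1.5. The last assertion follows from (A) as in the Corollary. $\square$

## §3 Adding a dominating real

**3.1** We now show that the invariance hypothesis in 2.5 cannot be dropped. We shall add open sets $U_n$ of measure at most $2^{-n}$, together with a real $x$ that guesses finite parts of them. Along any function from $V$, almost all guesses will be correct. Nevertheless, each single $U_n$ will be generic over $V[x]$.

Let $\Sigma_{n,k}$ be the set of $t\in2^{<\omega}$ of length at least $n+k+1$. Let $\Omega_n$ consist of all pairs $(u,x)$ such that
$$u\in\prod_{k\in\omega}\Sigma_{n,k},\qquad x=\langle x(m);m\in\omega\rangle,\qquad x(m)\in\prod_{k<m}\Sigma_{n,k}.$$
We say that $(u,x)$ *errs at $m$* iff $x(m)\ne u\restriction m$.

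The pairs $(u,x)\restriction\ell=(u\restriction\ell,x\restriction\ell)$ are called *nodes of length $\ell$*, and they form a countable tree. A node of length $\ell$ determines whether there is an error at $m$, for each $m<\ell$. Every node can be extended to any greater length without new errors.

A condition in $\mathbb Q_n$ is a locally constant function $\varphi$ from $2^\omega$ to the nodes of some fixed length $\ell$, such that
$$\mu\{w;\ \varphi(w)\text{ errs at }m\}\le2^{-n}\qquad\text{for all }m<\ell.$$
We let $\varphi'\le\varphi$ iff $\varphi'(w)$ extends $\varphi(w)$ for all $w$. This p.o. is countable and atomless. A generic filter gives a continuous function $f:2^\omega\to\Omega_n$ such that, for every $m$,
$$\mu\{w;\ f(w)\text{ errs at }m\}\le2^{-n}.\tag{5}$$

The next lemma adapts the idea, going back to [Pa], that a Cohen-generic function sends a random real $r$ to a Cohen real over $V[r]$.

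**3.2 Lemma.** *If $f$ is $\mathbb Q_n$-generic over $W$ and $r$ is random over $W[f]$, then $f(r)$ is generic over $W[r]$ for the tree of nodes.*

*Proof.* A dense open set of nodes in $W[r]$ has the form $D_r$, where $\langle D_w;w\in2^\omega\rangle$ is a Borel family of dense open sets coded in $W$. It suffices to show that for each $\varepsilon>0$, the conditions $\varphi$ with $\mu\{w;\ \varphi(w)\in D_w\}>1-\varepsilon$ are dense. For then $f(w)$ meets $D_w$ for almost all $w$, and hence for $w=r$.

Partition $2^\omega$ into clopen sets $I_j$ $(j<2^n)$ of measure $2^{-n}$. Given $\varphi_0$, we extend it in $2^n$ rounds.

In round $j$, choose for $w\in I_j$, in a Borel way, a node $\sigma(w)\in D_w$ extending $\varphi_j(w)$. There is a locally constant $\sigma'$ on $I_j$ such that $\sigma'(w)$ always extends $\varphi_j(w)$, and $\sigma'=\sigma$ outside a set of measure less than $\varepsilon2^{-n}$. Choose $\ell$ above the lengths of all values of $\sigma'$. For $w\in I_j$, let $\varphi_{j+1}(w)$ extend $\sigma'(w)$ to length $\ell$. For $w\notin I_j$, let it extend $\varphi_j(w)$ to length $\ell$ without new errors. Make these choices locally constant.

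New errors occur only on $I_j$, so $\varphi_{j+1}$ is a condition. The condition obtained after the last round is as required. $\square$

**3.3** *Proof of Theorem 4.* We prove the following statement.

$(**)$ *Let $c$ be Cohen over a model $M$, and let $r$ be random over $M[c]$. There is a real $x\in M[c][r]$ such that, whenever $N\supseteq M[c][r]$ and $y$ is generic over $N$ for the random algebra of $M[x]$, the model $N[y]$ contains a dominating real over $M$.*

The finite support product of the $\mathbb Q_n$ is countable and atomless. So we may regard $c$ as a generic sequence $\langle f_n;n\in\omega\rangle$ for this product. Put $(u_n,x_n)=f_n(r)$ and $x=\langle x_n;n\in\omega\rangle$.

Fix $n$, and apply 3.2 with $W=M[\langle f_j;j\ne n\rangle]$. The pair $(u_n,x_n)$ is generic over $W[r]$, and $W[r]$ contains $\langle x_j;j\ne n\rangle$. By the product lemma, $u_n$ is a Cohen-generic point of $\prod_k\Sigma_{n,k}$ over $W[r][x_n]$, and hence over $M[x]$.

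Consequently, every closed set of positive measure coded in $M[x]$ meets some $[u_n(k)]$ in a set of positive measure. So in the random algebra of $M[x]$, the conditions contained in some $[u_n(k)]$ form a dense set. This dense set belongs to $N$. We may therefore define
$$d(n)=\min\{k;\ y\in[u_n(k)]\}.$$

Let $g\in\omega^\omega\cap M$. By (5) and the Borel–Cantelli lemma,
$$x_n(g(n))=u_n\restriction g(n)\quad\text{for all but finitely many }n,$$
since $r$ is random over $M[c]$. Put
$$X_n=\bigcup_{k<g(n)}[\,x_n(g(n))(k)\,].$$
Then $\mu(X_n)\le2^{-n}$, and $\langle X_n;n\in\omega\rangle$ is coded in $M[x]$. As $y$ is random over $M[x]$, it lies in only finitely many $X_n$. The two facts together give $d(n)\ge g(n)$ for all but finitely many $n$. This proves $(**)$.

For Theorem 4, take $M=V$ and let $\mathbb A$ be the subalgebra generated by the name for $x$. The second assertion of the theorem follows from (B). $\square$

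**3.4** The next result applies to the construction proposed in the introduction of [BrJ].

**Corollary.** *Consider a finite support iteration over $L$, of length $\omega_{\omega+1}$, of atomless ccc p.o.s, which forces $2^\omega=\aleph_{\omega+1}$. Suppose that for every sequence $A$ of fewer than $\aleph_\omega$ reals in the extension, the random algebra of $L[A]$ is used at cofinally many stages. Then the extension satisfies $\mathfrak b=cov(\mathcal N)=\aleph_{\omega+1}$.*

*Proof.* Each such $A$ appears at an intermediate stage. Later stages add a Cohen real $c$ over $L[A]$, and then a random real $r$ over $L[A][c]$. Let $x$ be given by $(**)$ for $M=L[A]$. A still later stage forces with the random algebra of $L[A][x]$, and so adds a dominating real over $L[A]$.

Thus both $\mathfrak b$ and $cov(\mathcal N)$ are at least $\aleph_\omega$. As $\mathfrak b$ is regular, $\mathfrak b=2^\omega$. Bartoszyński [Ba] proved that $\mathfrak b=2^\omega$ implies that $cov(\mathcal N)$ has uncountable cofinality. Hence $cov(\mathcal N)=\aleph_{\omega+1}$. $\square$

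## §4 Finite powers of the random algebra

**4.1** Fix $n\ge1$. A *box* is a product $q=B_0\times\dots\times B_{n-1}$ of closed subsets of $2^\omega$ of positive measure. The boxes form a dense part of $\mathbb B^n$. A *joining* of $q$ is a Borel probability measure $\nu$ on $(2^\omega)^n$ whose $i$-th marginal is $\mu_i=\mu(\,\cdot\mid B_i)$. Since the marginals are absolutely continuous,

$(\dagger)$ two boxes whose intersection has positive $\nu$-measure are compatible.

The next lemma uses the diagonal chains of [BrJ, 2.4].

**Lemma.** *Let $D_m$ $(m\in\omega)$ be sets of boxes which are dense below $q$ and closed under subboxes. There is a joining $\nu$ of $q$ such that, for each $m$, countably many members of $D_m$ cover a set of $\nu$-measure $1$.*

*Proof.* We may assume that each side of a member of $D_m$ is contained in some $[t]$ with $t\in2^m$.

Given $m$ and a box $q'\subseteq q$, take a maximal family of subboxes of $q'$ in $D_m$ with the following properties. For each $i$, their $i$-th sides are pairwise disjoint. Within each box, all $n$ sides have the same measure relative to the corresponding sides of $q'$.

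The family is countable, and the $n$ uncovered remainders have the same relative measure. This measure is $0$. Otherwise we could take a member of $D_m$ inside the product of the remainders, and shrink its sides to equal relative measure.

Start with $q$, and repeat this construction for $m=0,1,\dots$ inside each box obtained. We get a tree of boxes. Give each box the common value of $\mu_i$ on its $i$-th side as its weight. These weights define a probability measure on the branches, and each branch converges to a point. Let $\nu$ be the image measure.

At the level given by $D_m$, the $i$-th sides partition $B_i$ modulo a null set, and each of them lies in a single $[t]$ with $t\in2^m$. So the $i$-th marginal of $\nu$ is $\mu_i$. $\square$

**4.2 Main Claim.** *Let $\dot z$ be a $\mathbb B^n$-name for an element of $2^\omega$, and suppose that $q$ forces $\dot z\notin\bigcup_{i<n}V[\dot r_i]$. For each $\eta\in(0,1)$ there is a clopen set $Z$ with $\mu(Z)\le2\eta$ such that every box $\prod_iB_i'$ with $\mu_i(B_i')\ge1-\frac1{4n}$ for all $i$ has an extension forcing $\dot z\in Z$.*

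*Proof.* For each $\ell$, fix a maximal antichain $W_\ell$ of boxes deciding $\dot z\restriction\ell$. All joinings below are joinings of $q$ concentrated on each of the sets $\bigcup W_\ell$. Reading the decided values gives a single Borel function $z:(2^\omega)^n\to2^\omega$, defined almost everywhere for all these joinings. By $(\dagger)$, if a box forces $t\subseteq\dot z$, then $t\subseteq z(\bar x)$ for almost all $\bar x$ in that box.

Let $h:2^\omega\to2^\omega$ be Borel and $i<n$. Since $q$ forces $\dot z\ne h(\dot r_i)$, the following boxes are dense below $q$: those which force $t\subseteq\dot z$ for some $t$, while $t\not\subseteq h(x)$ for all $x$ in their $i$-th side. So, given countably many Borel functions $h$, Lemma 4.1 provides a joining under which $z(\bar x)\ne h(x_i)$ almost surely, for all these $h$ and all $i$.

Fix an integer $K\ge96n^3/\eta$. We choose joinings $\nu_0,\dots,\nu_{K-1}$ successively. Let $\rho^j_{i,x}$ be a Borel version of the conditional law of $z$ under $\nu_j$, given $x_i=x$. By the Lusin–Novikov theorem, countably many Borel functions of $x$ enumerate its atoms. Hence we can choose each $\nu_j$ so that, for all $i$ and $\mu_i$-almost all $x$, the measure $\rho^j_{i,x}$ vanishes on the atoms of $\rho^{j'}_{i,x}$ for all $j'<j$.

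Let $\nu$ be the average of the $\nu_j$. Its conditional laws $\rho_{i,x}$ are the averages of the $\rho^j_{i,x}$, so their atoms almost surely have mass at most $1/K$. As $\ell$ grows, $\sum_{t\in2^\ell}\rho_{i,x}([t])^2$ decreases to the sum of the squared masses of the atoms. We can therefore fix $\ell$ with
$$\int\sum_{t\in2^\ell}\rho_{i,x}([t])^2\,d\mu_i(x)\le\frac2K\qquad(i<n).$$

Form $Z$ at random, including each $[t]$ with $t\in2^\ell$ independently with probability $\eta$. Put $\phi_i(x)=\rho_{i,x}(Z)$. The expectation of $\mu(Z)$ is $\eta$, and that of $\sum_i\int(\phi_i-\eta)^2\,d\mu_i$ is at most $2n\eta/K$. By Markov's inequality, some $Z$ has $\mu(Z)\le2\eta$ and makes the latter sum at most $6n\eta/K$. For this $Z$,
$$\int|\phi_i-\eta|\,d\mu_i\le\frac{\eta}{4n}\qquad(i<n).$$

It follows that $\nu\{z\in Z\}\ge3\eta/4$. If $\mu_i(B_i')\ge1-\frac1{4n}$, then also
$$\nu\{z\in Z,\ x_i\notin B_i'\}=\int_{B_i\setminus B_i'}\phi_i\,d\mu_i\le\frac\eta{2n}.$$
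So $\{z\in Z\}$ meets $\prod_iB_i'$ in a set of positive $\nu$-measure. By $(\dagger)$, this box is compatible with a member of $W_\ell$ that forces $\dot z\in Z$. $\square$

**4.3** *Proof of Theorem 5.* Suppose a box $p$ forces $\dot z\notin\bigcup_iV[\dot r_i]$. Let $\langle q_k;k\in\omega\rangle$ list, each infinitely often, all boxes of the form $p\cap([s_0]\times\dots\times[s_{n-1}])$. Let $Z_k$ be given by 4.2 for $q_k$ and $\eta=2^{-k-1}$. The set $N$ of reals lying in infinitely many $Z_k$ is null.

Let $p'\subseteq p$ be a box. By the Lebesgue density theorem, there are infinitely many $k$ such that each side of $p'$ has relative measure at least $1-\frac1{4n}$ in the corresponding side of $q_k$. For each such $k$, some extension of $p'$ forces $\dot z\in Z_k$. Hence $p$ forces $\dot z\in N$, which proves the first assertion.

The embeddings in the chain come from [Pa], from the inclusion of factors, and from Theorem 1. The first cannot be reversed because $\mathbb B$ adds no Cohen real, and the second cannot by [BrJ, 3.1].

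Suppose $\mathbb B^{n+1}<_c\mathbb B^n$. Then $V[r_0,\dots,r_{n-1}]$ contains $n+1$ mutually generic random reals, and two of them lie in the same $V[r_i]$. But $\mathbb B\times\mathbb B$ adds a Cohen real and $V[r_i]$ contains none, a contradiction. Since $\mathbb B^{n+1}<_c\mathbb C*\mathbb B$, it also follows that $\mathbb C*\mathbb B$ embeds into no $\mathbb B^n$. $\square$

## §5 Final remarks

**5.1** Let $\mathfrak m(\mathbb A)$ be the least size of a family of maximal antichains of $\mathbb A$ which no filter meets simultaneously. Passing to a complete subalgebra cannot decrease this number.

We have $\mathfrak m(\mathbb C)=cov(\mathcal M)$, the covering number for category, and $\mathfrak m(\mathbb B)=cov(\mathcal N)$. Moreover, $\mathfrak m(\mathbb C*\mathbb B)$ is the minimum of the two: over an elementary submodel of smaller size, choose first a Cohen real and then a random real. Theorem 1 therefore gives, for instance,
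$$\mathfrak m(\mathbb B\times\mathbb B)=\min\{cov(\mathcal M),cov(\mathcal N)\}.$$

**5.2** Theorem 2 characterizes $\mathcal K$ only up to passing to complete subalgebras. By 2.5 and Theorem 4, a given subalgebra need not be invariant for any mean that makes the larger algebra testable.

**Question 1.** *Is every member of $\mathcal K$ itself testable?*

Our methods cover partial random steps over invariant subalgebras in iterations of countable length. We have not obtained an analogue of Theorem 1 (ii) for long iterations of this kind.

**Question 2.** *Is every real in Shelah's model [Sh] for $cov(\mathcal N)=\aleph_\omega$ contained in an extension of the ground model by $\mathbb C*\mathbb B$?*
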